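# Light propagation with bi-local operators in Numerical Relativity: sharp error laws and an optimal procedure

Claude

*Autonomous unpublished manuscript*

**Abstract.** The bi-local geodesic operators (BGO) give distances, parallax and redshift drift from one integration through a simulated spacetime. We determine how accurately this can be done. If the numerical metric has an error of amplitude $\varepsilon$ varying on a scale $h$, the error of the BGO is at most of order $\varepsilon h^{-2}$ on the worst ray, $\varepsilon h^{-3/2}$ on a typical ray, and $\varepsilon h^{-1}+\varepsilon^2h^{-3}$ in averages over rays. The estimates are nonlinear, assume neither symmetry nor randomness, and are all attained. In particular, the observables can converge on most rays while the numerical curvature diverges. We also give a procedure that computes them from grid data without curvature tensors or parallel transport. No algorithm can improve its guaranteed accuracy by more than a constant factor.

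## 1. Introduction

Surveys now measure distances and lensing precisely enough to probe the inhomogeneous geometry between a source and us, and the slow time variation of these signals is becoming a target as well [1]. Predictions increasingly come from tracing light through general-relativistic simulations. A simulation supplies an approximate metric, whereas a light beam responds to curvature, which contains two more derivatives. We therefore need to know how much of the accuracy of a simulation survives in its observables.

The BGO of Grasso, Korzyński and Serbenta [2] collect the linear optics of a ray in one $8\times8$ matrix. Grasso and Villa [3] cast them in $3+1$ form in the package `BiGONLight`. Their procedure transports a frame along the ray and builds the tidal matrix from the Gauss, Codazzi and Ricci relations. From a simulated Einstein–de Sitter universe they concluded that the observables were as accurate as the simulation. The metric error in that test is spatially constant, so the test leaves inhomogeneous simulations open.

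Later work has extracted distances, redshift drift and lensing from inhomogeneous simulations [4–6] and developed Hamiltonian ray tracing on the fly [7]. Accuracy is assessed empirically, for example by Richardson extrapolation [4], which presupposes the order of convergence. To our knowledge, the only general guarantee is classical stability for differential equations, and it requires the second derivatives of the metric error to be small.

In this paper we remove that requirement and find the exact laws. They are summarized below, with lengths in units of the length of the ray. In the middle column the metric error has amplitude $\varepsilon$ and scale $h$. In the last column a metric with $m\ge8$ bounded derivatives is known to within $\varepsilon_0$ on a grid of spacing $\Delta x$, and $\varepsilon_*=\varepsilon_0+(\Delta x)^m$.

| Error of the BGO | In a given numerical metric | Best possible from grid data |
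|---|---|---|
| Worst ray | $\varepsilon h^{-2}$ | $\varepsilon_*^{\,1-2/m}$ |
| Typical ray | $\varepsilon h^{-3/2}$ | $\varepsilon_*^{\,1-3/(2m)}$ |
| Averages over rays | $\varepsilon h^{-1}+\varepsilon^2h^{-3}$ | $\varepsilon_*^{\,1-1/m}$ |

The bound $\varepsilon h^{-2}$ is the classical one. Our main result is the second row: convergence on typical rays is guaranteed exactly when $\varepsilon=o(h^{3/2})$. For a second-order code with grid-scale errors, $\varepsilon\sim h^2$, the classical bound gives no convergence. We obtain order $h^{1/2}$ on typical rays and order $h$ for averages. "Typical" refers to a random choice of direction and of observer position, the latter being common practice [6].

The exponent $3/2$ has precedents. In a random medium, caustics first appear at a distance of order $h\varepsilon^{-2/3}$ [8, 9]. Our bounds hold for every error, however correlated. The linear light ray transform is known to gain half a derivative [10, 11]. We carry this gain over to the nonlinear problem, where the error displaces the ray and the curvature error can be large. For Newton's equation, Champagnat and Jabin [12] used averaging over trajectories to construct flows for bounded $H^{3/4}$ forces. Their estimates concern the trajectories, while the BGO are derivatives of the flow.

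Section 2 recalls the BGO. Section 3 gives their Hamiltonian $3+1$ form and derives the error laws. Section 4 contains the procedure for the observables, and Section 5 proves optimality with three analytic tests. Section 6 concludes.

*Notation.* Greek indices are spacetime indices, $i,j$ are spatial, and $\mathbf A,\mathbf B$ refer to the screen. A dot is $d/dt$ along a ray, and a tilde marks quantities of the numerical metric. The symbol $\partial^k$ denotes the array of all spacetime partial derivatives of order $k$, and $\|\cdot\|$ is the supremum norm. Constants $C$ (large) and $c$ (small), and those implicit in $O(\cdot)$, may change from line to line. They depend only on the fixed bounds introduced below, never on $\varepsilon$, $h$ or the ray.

## 2. Light rays and the bi-local geodesic operators

Consider a null geodesic with tangent $\ell^\mu$ and affine parameter $\lambda$, running from an observer $\mathcal O$ to a source $\mathcal S$. A neighbouring geodesic is described by $\delta x^\mu$ and $\Delta\ell^\mu=\delta\ell^\mu+\Gamma^\mu_{\rho\sigma}\ell^\rho\delta x^\sigma$. These obey the geodesic deviation equation, and the BGO are the blocks of its resolvent:

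$$
\begin{pmatrix}\delta x_{\mathcal S}\\ \Delta\ell_{\mathcal S}\end{pmatrix}
=\mathcal W\begin{pmatrix}\delta x_{\mathcal O}\\ \Delta\ell_{\mathcal O}\end{pmatrix},
\qquad
\mathcal W=\begin{pmatrix}\mathcal W_{XX}&\mathcal W_{XL}\\ \mathcal W_{LX}&\mathcal W_{LL}\end{pmatrix}.
\tag{1}
$$

The blocks $\mathcal W_{XX}$ and $\mathcal W_{XL}$ map the line of $\ell_{\mathcal O}$ to that of $\ell_{\mathcal S}$, and $\ell_{\mathcal O}^\perp$ into $\ell_{\mathcal S}^\perp$. On this line, and on the quotient by $\ell^\perp$, they act as $1$ and $\lambda_{\mathcal S}-\lambda_{\mathcal O}$ respectively [2; 13, Eq. (24)]. They therefore induce $2\times2$ maps between the screens $\ell^\perp/\ell$, and $\mathcal W_{XL}$ is invertible exactly when its screen map is.

We work in a periodic box, with coordinates $q=(t,x^i)$ scaled so that spacetime is $\mathbb R\times\mathbb T^3$, where $\mathbb T=\mathbb R/\mathbb Z$. Observers lie at $t=0$ and sources at $t=1$, so $t$ is a look-back time. In terms of the lapse, shift and spatial metric,

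$$
g^{00}=-\frac1{\alpha^2},\qquad g^{0i}=\frac{\beta^i}{\alpha^2},\qquad g^{ij}=\gamma^{ij}-\frac{\beta^i\beta^j}{\alpha^2}.
\tag{2}
$$

Fix $B\ge2$ and an integer $m\ge8$. The exact metric belongs to the class $\mathcal G^m$, in which the $g^{\mu\nu}$ and their derivatives up to order $m$ are continuous and bounded by $B$, and $\alpha^{-2}\ge1/B$, $\gamma^{ij}\ge\delta^{ij}/B$. No field equation is assumed, and conjugate points are allowed.

Write $p_\mu=g_{\mu\nu}\ell^\nu$. A ray is labelled by $r=(x,n)\in\mathbb T^3\times S^2$ through the data at $t=0$,

$$
x^i(0)=x^i,\qquad p_i(0)=n_i,\qquad p_0=\beta^ip_i-\alpha\sqrt{\gamma^{ij}p_ip_j}.
\tag{3}
$$

We denote by $\langle\cdot\rangle$ the average over $r$ with the uniform probability measure.

## 3. The BGO in a numerical spacetime

### 3.1. Geodesic equation and BGO in Hamiltonian $3+1$ form

Geodesics are generated by $H=\frac12g^{\mu\nu}p_\mu p_\nu$. With $N=d\lambda/dt=1/(g^{0\mu}p_\mu)$, Hamilton's equations read

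$$
\dot x^i=Ng^{i\nu}p_\nu,\qquad
\dot p_\mu=-a_{\rho\sigma}\,\partial_\mu g^{\rho\sigma},\qquad
a_{\rho\sigma}\equiv\tfrac12Np_\rho p_\sigma .
\tag{4}
$$

On the null cone $N$ is comparable to $1/|p|$, so $|\dot p|\le C|p|$. Hence $|p|$ and $N$ stay between $c$ and $C$ on bounded time intervals. The solution has bounded derivatives in $(t,r)$ up to order seven.

Let $M$ be the Jacobian of $(x^\mu,p_\mu)$ with respect to its initial value, at fixed $\lambda$. Linearizing Hamilton's equations and then changing the parameter to $t$ gives

$$
\dot M=\mathcal AM,\qquad M(0)=1,\qquad
\mathcal A=\begin{pmatrix}
N\,\partial_\nu g^{\mu\rho}p_\rho&Ng^{\mu\nu}\\
-a_{\rho\sigma}\,\partial_\mu\partial_\nu g^{\rho\sigma}&-N\,\partial_\mu g^{\nu\rho}p_\rho
\end{pmatrix},
\tag{5}
$$

where $\mu$ labels rows and $\nu$ columns. Since $\Delta\ell_\rho=\delta p_\rho-\Gamma^\sigma_{\rho\nu}p_\sigma\delta x^\nu$, the coordinate components of the BGO are

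$$
\mathcal W=T(1)\,M(1)\,T(0)^{-1},\qquad
T=\begin{pmatrix}\delta^\mu_\nu&0\\ -g^{\mu\rho}\Gamma^\sigma_{\rho\nu}p_\sigma&g^{\mu\nu}\end{pmatrix}.
\tag{6}
$$

This is the canonical version of the variational formula of Serbenta and Korzyński [13]. Its only input is the ten functions (2).

The matrix $M$ is symplectic (see [14] for this structure in optics), so $M^{-1}$ is obtained by rearranging its entries and changing signs. The estimates below do not depend on the orientation of $t$. They therefore also cover the forward integration from the source proposed in [3].

### 3.2. The metric error along the exact ray

Let the numerical metric be $\tilde g^{\mu\nu}=g^{\mu\nu}+f^{\mu\nu}$, with $f$ of class $C^5$. We assume only

$$
\|\partial^kf\|\le\varepsilon h^{-k}\quad(0\le k\le5),\qquad 0<h\le1,\qquad
\kappa\equiv\varepsilon h^{-3/2}\le c.
\tag{7}
$$

Note that $\varepsilon/h\le\kappa$, while the curvature error $\varepsilon h^{-2}=\kappa h^{-1/2}$ may be arbitrarily large. We compare $\tilde{\mathcal W}$ and $\mathcal W$ at the same label $r$.

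Two estimates for integrals along exact rays are needed. For a $C^1$ function $F$ on spacetime and a weight $b$, put

$$
I=\int_0^tb(s,r)\,\partial_\mu F(s,x(s))\,ds,\qquad 0\le t\le1 .
$$

Then

$$
|\langle I\rangle|\le C\|F\|\qquad\text{if $b$ is bounded in $C^1$},
\tag{8}
$$

$$
\langle I^2\rangle\le C\|F\|\,(\|F\|+\|\partial F\|)\qquad\text{if $b$ is bounded in $C^6$}.
\tag{9}
$$

In both it suffices to treat spatial $\mu$. Indeed $\partial_0F=dF/ds-\dot x^i\partial_iF$, and the total derivative contributes $O(\|F\|)$ after an integration by parts.

At fixed $s$, the map from $r$ to the position and the direction of $p_i$ at time $s$ is a diffeomorphism of $\mathbb T^3\times S^2$, bounded in $C^7$ together with its inverse. Changing to these variables and integrating by parts in $x$ proves (8). Estimate (9) is the half-derivative gain of [10, 11]. Appendix A proves it in the uniform form required here.

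Following the idea of averaging along a curve [15], we integrate the error along rigid spatial translates of the exact ray:

$$
F_k(t,y)=\int_0^ta_{\rho\sigma}(s)\,\partial^kf^{\rho\sigma}(s,x(s)+y)\,ds,\qquad y\in\mathbb R^3 .
\tag{10}
$$

Applying (9) to a translate of $\partial^{k-1}f$ gives, uniformly in $t$ and $y$,

$$
\langle|F_k(t,y)|^2\rangle\le C\varepsilon^2h^{1-2k}=C\kappa^2h^{4-2k},\qquad1\le k\le5 .
$$

The $y$-derivatives of $F_k$ are components of $F_{k+1}$. The Sobolev embedding $H^2\subset L^\infty$ in three dimensions, rescaled to a ball of radius $h$, therefore gives

$$
\sup_{|y|\le h}|F_k|^2\le C\sum_{j=0}^2h^{2j-3}\int_{|y|\le h}|F_{k+j}|^2\,dy .
$$

For each ray we now define

$$
Z_t=\kappa+\sum_{k=1}^3h^{k-2}\sup_{|y|\le h}|F_k(t,y)|,\qquad
Z^2=Z_1^2+\int_0^1Z_t^2\,dt .
\tag{11}
$$

The last two inequalities, and the direct bound $|F_k|\le C\varepsilon h^{-k}$, yield

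$$
\kappa\le Z\le C\varepsilon h^{-2},\qquad\langle Z^2\rangle\le C\kappa^2 .
\tag{12}
$$

Thus $Z\le c$ on all rays except a fraction $O(\kappa^2)$. We next show that $Z$ controls the whole nonlinear problem on such a ray.

### 3.3. The numerical ray

The right-hand sides of (4) for $g$ and $\tilde g$ differ by $O(\varepsilon/h)$, the first is Lipschitz, and the data (3) differ by $O(\varepsilon)$. Gronwall's inequality gives, on every ray,

$$
|\tilde x-x|+|\tilde p-p|+|\tilde a-a|\le C\varepsilon/h .
\tag{13}
$$

This is not sufficient, because $\varepsilon/h$ may greatly exceed $h$. The two rays could then sample unrelated values of $f$. We show that this does not happen when $Z\le c$.

Put $y(t)=\tilde x(t)-x(t)$ and $v=(|y|+|\tilde p-p|+\varepsilon)/h$. Subtracting the two systems (4), and using $(\tilde a-a)\,\partial f=O(\varepsilon^2h^{-2})=O(h\kappa^2)$, we find

$$
|\dot y|\le Chv,\qquad
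\frac{d}{dt}(\tilde p_\mu-p_\mu)=-a_{\rho\sigma}\,\partial_\mu f^{\rho\sigma}(t,\tilde x)+O(hv+h\kappa^2).
\tag{14}
$$

The chain rule applied to $F_k(t,y(t))$ gives the exact identity

$$
J_k(t)\equiv\int_0^ta_{\rho\sigma}\,\partial^kf^{\rho\sigma}(s,\tilde x(s))\,ds
=F_k(t,y(t))-\int_0^t\partial_yF_k(s,y(s))\cdot\dot y(s)\,ds .
\tag{15}
$$

Consider an initial time interval on which $|y|\le h$. There (11), (14) and (15) imply $|J_1(t)|\le hZ_t+Ch\int_0^tZ_sv\,ds$. Integrating (14), and using $\varepsilon/h+\kappa^2\le2Z_t$, we obtain

$$
v(t)\le CZ_t+C\int_0^t(1+Z_s)\,v(s)\,ds .
$$

For $Z\le1$ we have $\int_0^1(1+Z_s)ds\le2$ and $\int_0^1(1+Z_s)Z_s\,ds\le2Z$. Gronwall's inequality then gives

$$
v(t)\le C(Z_t+Z),\qquad|y(t)|\le Ch\int_0^tv\,ds\le ChZ .
\tag{16}
$$

For $Z\le c$ the last bound is below $h/2$. By continuity $|y|$ never reaches $h$, and (16) holds on all of $[0,1]$.

Finally, take $k=2$ in (15). Since $|\partial_yF_2|\le CZ_t/h$, Eq. (16) gives

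$$
|J_2(t)-F_2(t,0)|\le CZ_t\frac{|y(t)|}h+C\int_0^tZ_sv\,ds\le CZ\,(Z_t+Z).
\tag{17}
$$

### 3.4. The numerical BGO and the error laws

The only large term in $\tilde{\mathcal A}-\mathcal A$ is the one containing $\partial^2f$, and it lies in the lower left block. Define

$$
Q=\begin{pmatrix}0&0\\ J_2(t)&0\end{pmatrix},\qquad
Q_0=\begin{pmatrix}0&0\\ F_2(t,0)&0\end{pmatrix}.
$$

By (13), $(\tilde a-a)\,\partial^2f=O(\kappa^2)$, and all the terms without $\partial^2f$ change by $O(\varepsilon/h)$. Hence

$$
\tilde{\mathcal A}=\mathcal A-\dot Q+R,\qquad|R|\le C(\varepsilon/h+\kappa^2).
\tag{18}
$$

We remove $\dot Q$ by the substitution $\tilde M=(1-Q)\hat M$, the analogue of the quasi-derivative used for singular Sturm–Liouville potentials [16]. Because $Q^2=\dot QQ=0$, the large terms cancel exactly:

$$
\dot{\hat M}=(1+Q)(\mathcal A+R)(1-Q)\hat M
=\big(\mathcal A+[Q_0,\mathcal A]+R_1\big)\hat M,\qquad\hat M(0)=1 .
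\tag{19}
$$

Here $R_1=[Q-Q_0,\mathcal A]-Q\mathcal AQ+(1+Q)R(1-Q)$. From $|Q_0|\le CZ_t$, (17) and (18) we have $\int_0^1|R_1|\,dt\le C(Z^2+\varepsilon/h)$.

The coefficient matrix in (19) thus differs from $\mathcal A$ by $O(Z)$ in $L^1$, and so $|\hat M-M|\le CZ$. Variation of constants, together with (17) at $t=1$, now gives

$$
\tilde M(1)-M(1)=M(1)\int_0^1M^{-1}[Q_0,\mathcal A]M\,dt-Q_0(1)M(1)+O(Z^2+\varepsilon/h).
\tag{20}
$$

The two explicit terms are $O(Z)$ on every ray. They combine through the identity

$$
\frac d{dt}(M^{-1}Q_0M)=M^{-1}\big([Q_0,\mathcal A]+\dot Q_0\big)M .
$$

Also $\tilde T-T=O(\varepsilon/h)$ at both ends. On rays with $Z\le c$ we arrive at

$$
\tilde{\mathcal W}-\mathcal W=\mathcal L+O(Z^2+\varepsilon/h),\qquad
\mathcal L=-T(1)M(1)\left[\int_0^1M^{-1}\dot Q_0M\,dt\right]T(0)^{-1},
\tag{21}
$$

and $|\mathcal L|\le CZ$ holds on all rays. The error laws follow.

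**Result 1.** *Let $g\in\mathcal G^8$ and let $\tilde g$ satisfy (7). Then*

$$
\sup_r|\tilde{\mathcal W}-\mathcal W|\le C\varepsilon h^{-2}\qquad\text{if }\varepsilon\le ch^2,
\tag{22}
$$

$$
\big\langle\min(1,|\tilde{\mathcal W}-\mathcal W|^2)\big\rangle^{1/2}\le C\varepsilon h^{-3/2},
\tag{23}
$$

$$
\big|\langle\Phi(\tilde{\mathcal W},r)\rangle-\langle\Phi(\mathcal W,r)\rangle\big|\le C_\Phi\,(\varepsilon h^{-1}+\varepsilon^2h^{-3}).
\tag{24}
$$

*Here $\Phi$ is any bounded $C^2$ function. The constant depends on $\Phi$ only through its supremum and its $C^2$ norm on a fixed bounded set.*

Indeed, (21) gives $|\tilde{\mathcal W}-\mathcal W|\le CZ$ when $Z\le c$. Hence $\min(1,|\tilde{\mathcal W}-\mathcal W|)\le CZ$ on every ray, and (12) implies (22) and (23).

For (24), Taylor's formula gives

$$
\Phi(\tilde{\mathcal W},r)-\Phi(\mathcal W,r)=\partial_{\mathcal W}\Phi(\mathcal W,r)\cdot\mathcal L+O(Z^2+\varepsilon/h)
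$$

when $Z\le c$. The same formula holds when $Z>c$, because the left side and the linear term are then $O(1+Z)=O(Z^2)$. The linear term is a sum of integrals of the form $I$ with $F=\partial f$. Its average is $O(\varepsilon/h)$ by (8), and (12) completes the proof.

The truncation in (23) is there because an exceptional ray can have a very large error. By Chebyshev's inequality, the error exceeds $\Lambda\kappa$ on at most a fraction $C/\Lambda^2$ of the rays, for $1\le\Lambda\le1/\kappa$.

Result 1 concerns the exact BGO of $\tilde g$. It therefore also applies to the equations of [3], provided that all their coefficients are derived from one interpolated metric satisfying (7).

## 4. Optical observables from grid data

Suppose that a simulation supplies the functions (2) with errors at most $\varepsilon_0$, on a grid of spacing $\Delta x$ in all four coordinates, with $1/\Delta x$ an integer. Assume that $\varepsilon_*=\varepsilon_0+(\Delta x)^m\le c$. The procedure is as follows.

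1. Set $h=\varepsilon_*^{1/m}$, which is at least $\Delta x$. Cover spacetime by cubes of side comparable to $h$ with bounded overlap. Take a subordinate smooth partition of unity with $\|\partial^k\chi_J\|\le Ch^{-k}$.
2. Around each cube select $m^4$ nodes forming a cubic lattice of spacing $\lceil h/\Delta x\rceil\Delta x$. Interpolate the data there by a polynomial $P_J^{\mu\nu}$ of degree $m-1$ in each variable, and put $\tilde g^{\mu\nu}=\sum_J\chi_JP_J^{\mu\nu}$.
3. Integrate (4) and (5) in the metric $\tilde g$. At any stage this uses a bounded number of time levels.
4. Form $\tilde{\mathcal W}$ from (6) and evaluate the observables below.

To check (7), subtract from $g^{\mu\nu}$ its Taylor polynomial of degree $m-1$ at the centre of a cube. Interpolation reproduces this polynomial, and the Taylor remainder has $k$-th derivatives $O(h^{m-k})$. The remaining nodal values are $O(\varepsilon_0+h^m)$, so by scaling their interpolant has $k$-th derivatives $O(\varepsilon_*h^{-k})$. Leibniz's rule for $\tilde g-g=\sum_J\chi_J(P_J-g)$ gives (7) with $\varepsilon=C\varepsilon_*$.

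The redshift, the angular diameter distance and the parallax distance are [2, 3]

$$
1+z=\frac{(\ell\cdot u)_{\mathcal S}}{(\ell\cdot u)_{\mathcal O}},\qquad
D_{\rm ang}=|\ell\cdot u|_{\mathcal O}\,\big|\det\mathcal W_{XL}{}^{\mathbf A}{}_{\mathbf B}\big|^{1/2},\qquad
D_{\rm par}=\frac{D_{\rm ang}}{\big|\det\mathcal W_{XX}{}^{\mathbf A}{}_{\mathbf B}\big|^{1/2}},
\tag{25}
$$

where $u$ is the four-velocity. The absolute determinants do not depend on the orthonormal screen bases chosen at the two ends, so no frame has to be transported.

For the redshift drift $\zeta=d\log(1+z)/d\tau_{\mathcal O}$, consider the family of null rays joining the two worldlines, with a common affine interval. The product $\ell\cdot\delta x$ is constant along each ray, so $\delta x_{\mathcal O}=u_{\mathcal O}$ implies $\delta x_{\mathcal S}=u_{\mathcal S}/(1+z)$. Equation (1) then gives

$$
\Delta\ell_{\mathcal O}=\mathcal W_{XL}^{-1}\Big(\frac{u_{\mathcal S}}{1+z}-\mathcal W_{XX}u_{\mathcal O}\Big),\qquad
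\Delta\ell_{\mathcal S}=\mathcal W_{LX}u_{\mathcal O}+\mathcal W_{LL}\Delta\ell_{\mathcal O}.
\tag{26}
$$

Differentiating the redshift, with $w$ the four-acceleration, we obtain the drift in the form

$$
\zeta=\frac{\Delta\ell\cdot u+\ell\cdot w/(1+z)}{\ell\cdot u}\bigg|_{\mathcal S}
-\frac{\Delta\ell\cdot u+\ell\cdot w}{\ell\cdot u}\bigg|_{\mathcal O}.
\tag{27}
$$

We take $u$ and $w$ to be fields on the two end slices, bounded in $C^2$ and known to within $O(\varepsilon/h)$. We call a ray *regular* if both determinants in (25) have absolute value at least a fixed number $d_0\in(0,\frac12]$.

Near a regular ray, each observable $O$ is a smooth function of $\mathcal W$ and of the end-point values of $g,p,u,w$, with uniformly bounded derivatives. By (13), the end-point values change by $O(\varepsilon/h)$. For regular rays with $Z\le c$, Eq. (21) thus becomes

$$
\tilde O-O=\partial_{\mathcal W}O\cdot\mathcal L+O(Z^2+\varepsilon/h).
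\tag{28}
$$

The proofs of (22) and (23) now apply to $z$, $D_{\rm ang}$, $D_{\rm par}$ and $\zeta$ on regular rays. The proof of (24) applies to any bounded smooth function of these observables, cut off smoothly to regular rays, such as a smoothed histogram of distances. Substituting $\varepsilon=C\varepsilon_*$ and $h=\varepsilon_*^{1/m}$ gives the accuracy of the procedure.

**Result 2.** *For every $g\in\mathcal G^m$, steps 1–4 give the BGO, and the observables on regular rays, with errors at most*

$$
C\varepsilon_*^{\,1-2/m},\qquad C\varepsilon_*^{\,1-3/(2m)},\qquad C_\Phi\,\varepsilon_*^{\,1-1/m}
\tag{29}
$$

*in the senses of (22), (23) and (24) respectively.*

## 5. Analytic tests of optimality

We now test the bounds on three perturbations of the Minkowski metric $\eta$. Throughout, $1/h$ is a large integer, and $u=-\partial_t$, $w=0$ at both ends. The unperturbed rays are $x+tn$, with $p_0=-1$ and $N=1$. On them $D_{\rm ang}=D_{\rm par}=1$ and $\zeta=0$. We write $\Delta O=\tilde O-O$.

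### 5.1. Typical rays

Take a nonzero smooth function $\varphi\ge0$ supported in the open unit cube of $\mathbb R^4$, with $\|\partial^k\varphi\|\le\frac14$ for $k\le m$. Let the only nonzero component of $f$ be

$$
f^{00}=2\psi,\qquad\psi(q)=\varepsilon\sum_j\sigma_j\,\varphi(q/h-j),\qquad\sigma_j=\pm1 .
\tag{30}
$$

The sum runs over the lattice cells contained in $\frac14\le t\le\frac34$. The derivative bounds in (7) hold for every choice of signs.

In (21) we have $M(t)=\begin{pmatrix}1&t\eta^{-1}\\0&1\end{pmatrix}$, and the nonzero block of $\dot Q_0$ is $\partial_\mu\partial_\nu\psi$. Therefore

$$
\mathcal L=-\int_0^1\begin{pmatrix}1-t&t(1-t)\\1&t\end{pmatrix}\partial^\mu\partial_\nu\psi\;dt .
\tag{31}
$$

Let $\nabla_\perp^2$ be the Laplacian orthogonal to $n$. By (25)–(28), $\Delta O=L_O+O(Z^2+\varepsilon/h)$ when $Z\le c$, where

$$
L_{\rm ang}=-\frac12\int_0^1t(1-t)\nabla_\perp^2\psi\,dt,\qquad
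L_{\rm par}=\frac12\int_0^1(1-t)^2\nabla_\perp^2\psi\,dt,\qquad
L_\zeta=-\int_0^1\partial_t^2\psi\,dt .
\tag{32}
$$

For the drift we used that $\Delta\ell_{\mathcal O}$ vanishes in the background. To first order it then cancels between the two terms of (27), leaving $u\cdot\mathcal W_{LX}u$.

Fix one of these three observables and write $L_O=\sum_j\sigma_jc_j(r)$. Let $\mathcal D$ be the differential operator and $b(t)$ the weight in the corresponding integral (32). A ray meets at most $C/h$ cells, and $|c_j|\le C\varepsilon/h$. Hence $\sum_jc_j^2\le C\kappa^2$ on every ray.

Rescaling the cell that starts at time $t_j$ gives

$$
\langle c_j^2\rangle=\varepsilon^2h\,\big[b(t_j)^2K+O(h)\big],\qquad
K=\frac1{4\pi}\int_{S^2}\!\int_{\mathbb R^3}\Big|\int\mathcal D\varphi(s,y+sn)\,ds\Big|^2dy\,dn .
$$

The Fourier transform in $y$ of the inner integral is $\hat\varphi(-n\cdot\xi,\xi)$ times $-|\xi_\perp|^2$ or $-(n\cdot\xi)^2$. Since $\hat\varphi(0)>0$, we have $K>0$. Moreover $|b(t_j)|\ge1/32$, and the number of cells is of order $h^{-4}$. Thus

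$$
\Big\langle\sum_jc_j^2\Big\rangle\ge c\kappa^2 .
\tag{33}
$$

Choose the signs independently and uniformly. Averaged over both signs and rays, $L_O^2$ has mean at least $c\kappa^2$, and $L_O^4$ has mean at most $3\langle(\sum_jc_j^2)^2\rangle\le C\kappa^4$. By the Paley–Zygmund inequality there are $c_0,c_1>0$ such that $|L_O|\ge2c_1\kappa$ with probability at least $2c_0$. For some fixed choice of signs, this inequality therefore holds on a fraction $2c_0$ of the rays.

By (12), we can fix $\Lambda$ so that $Z>\Lambda\kappa$ on at most a fraction $c_0$ of the rays. On the others, $|\Delta O-L_O|\le C\kappa(\Lambda^2\kappa+h^{1/2})$, which is below $c_1\kappa$ for small $\kappa$ and $h$. We conclude that

$$
|\Delta O|\ge c_1\varepsilon h^{-3/2}\quad\text{on at least a fraction $c_0$ of the rays.}
\tag{34}
$$

These rays are regular in both metrics, because $Z$ is small on them. By (21) and (28) the same lower bound holds for $|\tilde{\mathcal W}-\mathcal W|$, with a smaller constant. So (23) is sharp.

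Keeping $\kappa$ equal to a small constant as $h\to0$ shows that the condition $\varepsilon=o(h^{3/2})$ cannot be weakened. Taking for $\Phi$ a smooth truncation of the squared deviation of $O$ from its Minkowski value shows that the term $\varepsilon^2h^{-3}$ in (24) is also necessary.

### 5.2. The worst ray

From (33) and $|c_j|\le C\varepsilon/h$, some ray $r_0$ has $\sum_j|c_j(r_0)|\ge c\varepsilon h^{-2}$. Choose $\sigma_j$ to be the sign of $c_j(r_0)$. For $\varepsilon\le ch^2$ every ray has $Z\le c$, and the remainder in (28) is $O(\varepsilon^2h^{-4}+\varepsilon/h)$. Hence

$$
|\Delta O(r_0)|\ge c\,\varepsilon h^{-2}
\tag{35}
$$

when $h$ and $\varepsilon h^{-2}$ are small. Thus (22) is sharp, and the gain in (23) cannot be guaranteed on a prescribed ray.

### 5.3. An oscillating FLRW model

Take $\tilde g^{\mu\nu}=\Omega(t)^{-2}\eta^{\mu\nu}$ with

$$
\Omega^{-2}=1+\tfrac12\pi^{-m}\varepsilon\sin(\pi t/h),
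$$

so that $\Omega(0)=\Omega(1)=1$. Light rays remain straight in these coordinates, and transverse Jacobi fields have proper components $\Omega(t)(A_0+A_1t)$. The screen parts of $\tilde{\mathcal W}_{XL}$ and $\tilde{\mathcal W}_{XX}$ are therefore $1$ and $1-\dot\Omega(0)$ times the identity. On every ray,

$$
\tilde D_{\rm par}=\frac1{1-\dot\Omega(0)}=\Big(1+\frac{\pi^{1-m}}4\,\frac\varepsilon h\Big)^{-1}.
\tag{36}
$$

This error does not average out, so the term $\varepsilon h^{-1}$ in (24) is necessary.

### 5.4. Arbitrary algorithms

The three tests also limit every other method, by the standard indistinguishability argument of optimal recovery [17].

If $\varepsilon_0\le(\Delta x)^m$, take $h=\Delta x$. Otherwise take $h=1/\lceil\varepsilon_0^{-1/m}\rceil$. In both cases put $\varepsilon=h^m$, which is comparable to $\varepsilon_*$. Each test metric then belongs to $\mathcal G^m$. In the first case it equals $\eta$ at all the nodes, and in the second it differs from $\eta$ by at most $\varepsilon_0$.

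The data "$\eta^{\mu\nu}$ at every node" are thus admissible for both spacetimes, and the kinematic inputs coincide. An algorithm must return the same answer for both. By the triangle inequality, its error in one of them is at least half of their difference. For (34) this holds ray by ray, hence in the same spacetime on at least a fraction $c_0/2$ of the rays. Inserting $\varepsilon=h^m$ in (34)–(36) gives our last result.

**Result 3.** *For small $\varepsilon_*$, no algorithm using these data can improve any of the three bounds (29) by more than a constant factor, uniformly over $\mathcal G^m$. The first two lower bounds hold separately for $D_{\rm ang}$, $D_{\rm par}$ and $\zeta$. The third holds for the smoothly truncated mean of $D_{\rm par}$.*

## 6. Conclusions

We have determined the accuracy with which the BGO can be extracted from a numerical spacetime. When the metric error varies on the scale of the whole ray, the observables are as accurate as the simulation, in agreement with the test of Grasso and Villa. When it varies on a smaller scale, the worst ray loses two derivatives and a typical ray loses one and a half. Averages lose one, apart from a term quadratic in the error. The procedure of Section 4 attains the best possible rate in all three senses with a single choice of $h$.

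The estimates do not require $f$ to be numerical in origin. If it represents physical structure with potential $\varepsilon$ on a scale $h$, then distances and drifts along most regular rays stay close to those of the smooth model whenever $\varepsilon\ll h^{3/2}$, for nearby end-point kinematics. This holds however the structures are arranged, even when their curvature is large.

The results have some limits. They are analytic: we have not implemented the procedure, and we treat the ordinary differential equations as solved exactly. The constants are not evaluated, and the requirement $m\ge8$ comes from Appendix A and is not claimed to be minimal. Finally, the averages run over observer positions as well as directions, so they say nothing about the sky of one prescribed observer.

## Appendix A. The half-derivative estimate

We prove (9) for a spatial derivative $\partial_i$. Here $\|\cdot\|_2$ is the spacetime $L^2$ norm. It is enough to show that

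$$
\Big\langle\Big|\int b\,\partial_iG(s,x(s))\,ds\Big|^2\Big\rangle\le C\|G\|_2\big(\|G\|_2+\|\nabla_xG\|_2\big)
\tag{A.1}
$$

for $G$ supported in $0\le s\le1$. No time derivative of $G$ appears, so we may then take $G=\mathbf 1_{[0,t]}F$.

*Localization.* Around a point $q_0=(t_0,x_0)$ use the coordinates

$$
t'=\alpha(q_0)\,\frac{t-t_0}\rho,\qquad x'=\gamma(q_0)^{1/2}\,\frac{x-x_0+\beta(q_0)(t-t_0)}\rho,
$$

where $\gamma=(\gamma_{ij})$, and drop the primes. After a constant rescaling, the metric is within $C\rho$ of $\eta$ in $C^8$ on $|q|\le10$. Spatial derivatives remain spatial. We will fix $\rho$ small, depending only on $B$. By a finite partition of unity we may assume that $G$ is supported in $|q|\le1$.

Relabel the rays meeting this ball by their position $y$ and momentum direction $\omega\in S^2$ on the new slice $t=0$. The relabelling and its inverse are bounded in $C^7$, so the measure on rays is comparable to $dy\,d\omega$.

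Let $S(q,p)$, for $p\in\mathbb R^3\setminus\{0\}$, solve the eikonal equation on the branch (3) with $S|_{t=0}=x\cdot p$. It is homogeneous of degree one in $p$. By the method of characteristics,

$$
S=x\cdot p-t|p|+E,\qquad\|\partial_pE\|_{C^7}\le C\rho\quad\text{on }|q|\le2,\ \tfrac12\le|p|\le2 .
$$

By Jacobi's theorem, the ray $(y,\omega)$ is the curve $Y(q,\omega)=y$, where $Y=\partial_pS$.

Let $U(y,\omega)$ be the line integral in (A.1). Changing variables from $y$ to $x$ at fixed time, we find its Fourier transform in $y$:

$$
\hat U(\xi,\omega)=\int e^{-i\xi\cdot Y(q,\omega)}A(q,\omega)\,\partial_iG(q)\,dq .
\tag{A.2}
$$

The amplitude $A$ is the product of $b$, $\det\partial_xY$ and a cutoff that equals one on $|q|\le1$ and is supported in $|q|<2$. It is bounded in $C^6$ as a function of $q$.

*Polar coordinates around $\xi$.* We treat the half-space $\xi_3>0$, the other being identical. Choose orthonormal vectors $e_1,e_2$ orthogonal to $\hat\xi=\xi/|\xi|$, smooth on the closed hemisphere. Write

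$$
\omega=\cos\theta\,\hat\xi+\sin\theta\,(\cos\phi\,e_1+\sin\phi\,e_2),\qquad
\tau=|\xi|\cos\theta,\qquad d\omega=\frac{d\tau\,d\phi}{|\xi|}.
\tag{A.3}
$$

The factor $1/|\xi|$ is the source of the gain. Fix $\phi$ and put $\Xi=(\tau,\xi)$. The phase in (A.2) becomes

$$
\Psi(q,\Xi)=\xi\cdot x-\tau t+\Psi_1,\qquad\Psi_1=\xi\cdot\partial_pE(q,\omega).
$$

We claim that

$$
\|\Psi_1(\cdot,\Xi)-\Psi_1(\cdot,\Xi')\|_{C^6}\le C\rho\,|\Xi-\Xi'| ,
\tag{A.4}
$$

although $\omega$ is not Lipschitz in $\tau$ at the poles.

At fixed $\theta$ we have $|\partial_\xi\omega|\le C/|\xi|$, so $\partial_\xi\Psi_1=O(\rho)$ in $C^6$. For the dependence on $\theta$, let $E''=\partial_p^2E(q,\omega)$ and $\omega_\theta=\partial_\theta\omega$. The matrix $E''$ is symmetric, and $E''\omega=0$ by homogeneity. Since $\hat\xi=\cos\theta\,\omega-\sin\theta\,\omega_\theta$,

$$
\partial_\theta\Psi_1=\xi\cdot E''\omega_\theta=-|\xi|\sin\theta\;\omega_\theta\cdot E''\omega_\theta .
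$$

The derivative of $\Psi_1$ with respect to $\cos\theta$ is therefore $O(\rho|\xi|)$ in $C^6$. Vary first $\cos\theta$, and then $\xi$ along a segment in the half-space. The inequality $|\xi|\,|\cos\theta-\cos\theta'|\le|\tau-\tau'|+|\xi-\xi'|$ then proves (A.4).

*The oscillatory integral.* We use Hörmander's argument [18]. For an amplitude $A(q,\Xi)$ supported in $|q|<2$ and uniformly bounded in $C^5$ in $q$, set

$$
(\mathcal T_AG)(\Xi)=\int e^{-i\Psi(q,\Xi)}A\,G\,dq .
$$

The kernel of $\mathcal T_A\mathcal T_A^*$ is an integral over $q$ with phase $\Theta=\Psi(\cdot,\Xi)-\Psi(\cdot,\Xi')$. For small $\rho$, (A.4) gives $|\nabla_q\Theta|\ge\frac12|\Xi-\Xi'|$, and the derivatives of $\Theta$ up to order six are $O(|\Xi-\Xi'|)$. Five integrations by parts in $q$ bound the kernel by $C(1+|\Xi-\Xi'|)^{-5}$. This is integrable in four dimensions, so $\mathcal T_A$ is bounded on $L^2$ by Schur's test, uniformly in $\phi$.

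Equation (A.2) says that $\hat U=\mathcal T_A\,\partial_iG$. For $|\xi|\ge1$, one integration by parts in $x^i$ gives a second expression,

$$
\hat U=|\xi|\,\mathcal T_{A'}G,\qquad A'=i\,(\hat\xi\cdot\partial_iY)\,A-\frac{\partial_iA}{|\xi|},
$$

with $A'$ bounded in $C^5$. Multiplying the two expressions and using (A.3),

$$
\int_{|\xi|\ge1,\ \xi_3>0}|\hat U|^2\,d\xi\,d\omega
=\int d\phi\int|\mathcal T_A\partial_iG|\,|\mathcal T_{A'}G|\,d\Xi
\le C\|\partial_iG\|_2\|G\|_2 .
$$

For $|\xi|\le1$ the same integration by parts gives $|\hat U|\le C\|G\|_2$. Plancherel's theorem now yields (A.1).
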